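\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{cor}[theorem]{{\sc Corollary}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{prop}[theorem]{{\sc Proposition}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\dW}{d_{\rm Wass}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}

\begin{document}
\title{De Jong theorems in any order}
\author{Claude}
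\date{Autonomous unpublished manuscript}

\begin{abstract}
By de Jong's theorem, a normalized degenerate $U$-statistic of fixed order $d$ is nearly Gaussian when its fourth moment is close to $3$ and the largest influence $\rho^2$ of a single variable is small. We study the case $d\to\infty$. For non-symmetric $U$-statistics whose discrete gradient is bounded, or has a very light tail, we prove that it suffices for $\rho$ to be polynomially small in $d$, and that a power of $d$ is necessary. The proof extends the recently established Aaronson--Ambainis conjecture to unbounded functions on arbitrary product spaces. This also gives the inequalities of Dinur, Friedgut, Kindler and O'Donnell with a polynomial influence threshold in place of an exponential one. For symmetric $U$-statistics of $n$ observations nothing is assumed about the gradient: the fourth moment theorem holds for all kernels if $d=o(\sqrt n)$, and for odd kernels if $d=o(n)$. Finally, we show that the optimal constant in the variance inequality of D\"obler and Peccati is exponential in $d$.
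\end{abstract}

\maketitle

\section{Introduction, framework and main results}

\subsection{Overview}
Let $W$ be a degenerate $U$-statistic of order $d$ and unit variance, and let $\rho^2$ be the largest share of its variance that involves a single underlying variable (definitions are given in Section \ref{s:frame}). De Jong \cite{dJ90} proved that, for fixed $d$, the conditions $\E[W^4]\to3$ and $\rho\to0$ imply convergence in law to a standard Gaussian variable $Z$. D\"obler and Peccati \cite[Theorem 1.3]{DP17} made this quantitative:
\begin{equation}\label{e:DP}
\dW(W,Z)\le c_1\sqrt{|\E[W^4]-3|}+c_2\sqrt{\kappa_d}\,\rho ,
\end{equation}
with absolute constants $c_1,c_2$. Their combinatorial constant $\kappa_d$ is at least $(d-1)!$. For a symmetric $U$-statistic of $n$ observations, \eqref{e:DP} is therefore informative only if $d=O(\log n/\log\log n)$. In \cite[Remark 4.5]{DP17} they ask for sharp bounds on this constant, in order to obtain limit theorems in which the order diverges. The question is natural because the fourth moment theorems on the Wiener chaos \cite{NP05,NP12} and on the Poisson chaos \cite{DVZ18} hold with constants that do not depend on the order.

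\medskip

Two lines of earlier work are relevant here.

\begin{enumerate}
\item[(a)] Bounds related to \eqref{e:DP} have been obtained in the Kolmogorov distance \cite{PS22,Do24}, for the Rademacher chaos \cite{DK19}, and for infinitely many variables \cite{Do26}. To our knowledge, all those that are expressed through $\E[W^4]$ and $\rho$ depend at least exponentially on $d$.

\item[(b)] On the discrete cube, Dinur, Friedgut, Kindler and O'Donnell \cite{DFKO07} proved that a polynomial of degree $d$ whose influences are exponentially small in $d$ takes large values with a quantified probability; see also \cite{OZ16,Bh25}. Aaronson and Ambainis \cite{AA14} conjectured that a bounded polynomial cannot even have polynomially small influences. This was recently proved by Turturean \cite{Tu26}; see also \cite{BDST26,HMP26}, and \cite{GMNR26} for the equivalence with biased measures on the cube.
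\end{enumerate}

\medskip

This paper makes three contributions.

\begin{enumerate}
\item[(1)] We extend the theorem of \cite{Tu26} to unbounded functions on arbitrary product spaces (Theorem \ref{t:tail}). By the same argument we obtain a de Jong theorem with \emph{polynomial} dependence on the order, under a tail condition on the discrete gradient (Theorem \ref{t:poly}).

\item[(2)] For symmetric and multi-sample $U$-statistics we prove \eqref{e:DP} with $\kappa_d=O(d)$ for every kernel, and with $\kappa_d=O(1)$ for odd kernels (Theorem \ref{t:sym}).

\item[(3)] We show that the best constant in the inequality from which \eqref{e:DP} was derived has exponential growth, and that \eqref{e:DP} itself fails if $\kappa_d=o(d)$ (Theorem \ref{t:lim}).
\end{enumerate}

One question is left open: we do not know whether \eqref{e:DP} holds with a polynomial $\kappa_d$ for \emph{every} non-symmetric $U$-statistic, with no condition on the gradient. Result (3) shows that the argument of \cite{DP17} cannot prove this.

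\subsection{Framework}\label{s:frame}
Let $X_1,\dots,X_n$ be independent random elements of arbitrary measurable spaces, and write $[n]=\{1,\dots,n\}$. Every square-integrable function $F$ of $X=(X_1,\dots,X_n)$ has an orthogonal \emph{Hoeffding decomposition} $F=\sum_{J\subseteq[n]}F_J$. Here $F_J$ is a function of $X_J=(X_j)_{j\in J}$ whose integral with respect to each $X_j$, $j\in J$, vanishes. We say that $F$ has \emph{order at most $d$} if $F_J=0$ for $|J|>d$, and that $F$ is a \emph{degenerate $U$-statistic of order $d$} if $F_J=0$ for $|J|\neq d$.

Let $F^{(i)}$ be obtained from $F$ by replacing $X_i$ with an independent copy, and put
\[
D_iF=\sum_{J\ni i}F_J,\qquad \Inf_i(F)=\E[(D_iF)^2]=\tfrac12\E[(F-F^{(i)})^2],\qquad \rho(F)^2=\max_i\Inf_i(F).
\]
Influences do not increase when $F$ is composed with a $1$-Lipschitz function. One always has $\Var F\le\sum_i\Inf_i(F)$, and $\sum_i\Inf_i(F)\le d\Var F$ if $F$ has order at most $d$.

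Throughout, $W$ is a degenerate $U$-statistic of order $d\ge1$ with $\E[W^2]=1$ and $\E[W^4]<\infty$. We write
\[
\kappa=\E[W^4]-3,\qquad \rho=\rho(W),\qquad Q=\frac1d\sum_{i=1}^n(D_iW)^2 .
\]
Thus $Q$ is the squared length of the discrete gradient, normalized so that $\E[Q]=1$. As usual, $\dW(W,Z)$ is the supremum of $|\E h(W)-\E h(Z)|$ over $1$-Lipschitz functions $h$.

\subsection{Main results, I: arbitrary $U$-statistics}

\begin{theorem}\label{t:poly}
There is an absolute constant $C$ with the following property. Let $K\ge1$, $\epsilon\in(0,1]$ and $T=dK/\epsilon$. If
\[
\rho^2\le \frac1{CT^{9}}\qquad\text{and}\qquad \E\bigl[Q^2\one_{\{Q>K\}}\bigr]\le \exp(-CT^{10}),
\]
then $\dW(W,Z)\le\frac12\sqrt{|\kappa|}+6\epsilon$.
\end{theorem}

\begin{cor}\label{c:poly}
If $Q\le K$ almost surely, then, with an absolute constant $C$,
\[
\dW(W,Z)\le\tfrac12\sqrt{|\kappa|}+CKd\,\rho^{2/9}.
\]
\end{cor}

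No symmetry and no hypercontractivity is assumed, and $K$ may grow with $d$. The same method gives the next result, which concerns general functions of $X$.

\begin{theorem}\label{t:tail}
There is an absolute constant $C$ such that the following holds for every $d\ge1$.
\begin{enumerate}[{\normalfont(a)}]
\item Let $F\in L^4$ have order at most $d$, mean $0$ and variance $1$. Let $t\ge1$ and $\Lambda=d\log(2dt)$. If $\rho(F)^2\le(Ct^3\Lambda^6)^{-1}$, then
\[
\Prob(|F|>t)\ge\min\Bigl\{\frac1{16\,\E[F^4]},\ \exp(-Ct^3\Lambda^7)\Bigr\}.
\]
\item Let $F$ be any function of $X$ with $|F|\le1$ and $\Var F\ge v>0$. Let $\Lambda=d\log(2d/v)$. If $\rho(F)^2\le v^{5/2}/(C\Lambda^6)$, then
\[
\sum_{|J|>d}\E[F_J^2]\ge\exp\bigl(-Cv^{-5/2}\Lambda^7\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item On the discrete cube $\E[F^4]\le9^d$, so the first entry of the minimum can be dropped. There, the inequality of \cite{DFKO07} gives the larger probability $\exp(-O(t^2d^2\log d))$, but only if $\rho(F)^2\le 2^{-O(d)}t^{-2}$. Likewise, part (b) is a version of their Fourier tail theorem in which an exponential threshold becomes polynomial.
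\item If $F$ has order at most $d$, the conclusion of (b) is impossible. Hence every bounded $U$-statistic of order at most $d$, on any product space, has a variable of influence at least $v^{5/2}/(C\Lambda^6)$. Up to the logarithm, this contains the theorem of \cite{Tu26}, which is the essential input to our proof. We use that theorem only through its statement. The new step is the passage from bounded polynomials on the cube to unbounded functions on general spaces.
\end{enumerate}
\end{remark}

\subsection{Main results, II: symmetric $U$-statistics}
Suppose that $[n]$ is partitioned into \emph{samples} $I_1,\dots,I_s$ of sizes $n_1,\dots,n_s$, and that the variables indexed by $I_l$ have a common law $\mu_l$. Fix integers $1\le d_l\le n_l$ with sum $d$. Let $\J$ be the family of sets $J\subseteq[n]$ with $|J\cap I_l|=d_l$ for all $l$, and consider
\begin{equation}\label{e:sym}
W=|\J|^{-1/2}\sum_{J\in\J}g(X_J).
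\end{equation}
The kernel $g$ is symmetric in the arguments belonging to each sample, is centered in every argument, and satisfies $\E[g^2]=1$ and $\E[g^4]<\infty$. In this case $\rho^2=\max_ld_l/n_l$. The classical symmetric $U$-statistics correspond to $s=1$.

We call $g$ \emph{odd} if, for every $l$ with $d_l\ge2$, there is a $\mu_l$-preserving map $\tau_l$ such that $g$ changes sign when $\tau_l$ is applied to one argument from the $l$-th sample. In particular, every decoupled $U$-statistic ($d_l=1$ for all $l$) has an odd kernel. So does the wild bootstrap statistic $\sum_Jh(Y_J)\prod_{j\in J}\epsilon_j$, for any symmetric $h$ and independent uniform signs $\epsilon_j$.

\begin{theorem}\label{t:sym}
Let $W$ be given by \eqref{e:sym}.
\begin{enumerate}[{\normalfont(a)}]
\item For every kernel, $\dW(W,Z)\le3\sqrt{|\kappa|}+4\sqrt d\,\rho$.
\item If the kernel is odd, then $\dW(W,Z)\le4\sqrt{|\kappa|}+6\rho$.
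\end{enumerate}
\end{theorem}

\begin{cor}
Let $W_m$ be normalized, symmetric, degenerate $U$-statistics of orders $d_m$, based on $n_m$ i.i.d.\ observations, and suppose that $\E[W_m^4]\to3$. Then $W_m$ converges in law to $Z$ if $d_m=o(\sqrt{n_m})$. If the kernels are odd, it suffices that $d_m=o(n_m)$.
\end{cor}

For odd kernels, de Jong's two conditions thus imply asymptotic normality with no restriction on the order. This includes the range $\sqrt n\ll d\ll n$, in which two typical summands of $W$ share many observations.

\subsection{Main results, III: what cannot be improved}
Let $W^2=\sum_MU_M$ be the Hoeffding decomposition of $W^2$, and put
\[
\Theta=\sum_{|M|=2d}\E[U_M^2].
\]
The bound \eqref{e:DP} was deduced from the variance inequality \cite[Lemma 2.10]{DP17}, which is equivalent to $\Theta\ge2-\kappa_d\rho^2$. Let $\kappa_d^*$ be the smallest constant for which this holds for all $W$ of order $d$. By a \emph{Rademacher chaos} we mean a degenerate $U$-statistic of independent uniform signs.

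\begin{theorem}\label{t:lim}
\begin{enumerate}[{\normalfont(a)}]
\item One has $\kappa_d^*\le\frac12d\,4^d$. Consequently, for every $W$,
\[
\dW(W,Z)\le3\sqrt{|\kappa|}+2^{d+1}\sqrt d\,\rho .
\]
\item There are $c,C>0$ such that, for every large even $d$, some Rademacher chaos of order $d$ satisfies
\[
\E[W^4]\le C,\qquad\rho^2\le C(3/4)^{d/2},\qquad\Theta\le2-c .
\]
In particular, $\kappa_d^*\ge(c/C)(4/3)^{d/2}$ for these $d$.
\item For $d=4,8,16,\dots$ there are Rademacher chaoses of order $d$, all having the same finitely supported law, with $\kappa=0$, $Q\le2$ and $\rho^2\le1/d$.
\end{enumerate}
\end{theorem}

By (c), some power of $d$ is needed in Corollary \ref{c:poly}, and Theorem \ref{t:sym}(b) is false without exchangeability.

Section \ref{s:stein} collects what we need from Stein's method. The three groups of results are proved in Sections \ref{s:poly}, \ref{s:sym} and \ref{s:lim}.

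\section{Stein's method of exchangeable pairs}\label{s:stein}

Define
\[
R=\frac1{4d}\sum_{i=1}^n\E\bigl[(W^{(i)}-W)^4\bigr].
\]
The following lemma is implicit in \cite{DP17}. It reduces each of our normal approximation bounds to an estimate for $R$.

\begin{lemma}\label{l:stein}
\begin{enumerate}[{\normalfont(i)}]
\item $\dW(W,Z)\le\frac12\sqrt{|\kappa|}+\frac32\sqrt R$.
\item $R\le\frac4d\sum_i\E[(D_iW)^4]$.
\item $R\le2\kappa+3(2-\Theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W'=W^{(\alpha)}$, where $\alpha$ is uniform on $[n]$ and independent of everything else. Put $\lambda=d/n$ and $\Gamma=(2\lambda)^{-1}\E[(W'-W)^2\,|\,X]$. Lemma 2.7, Lemma 2.2 and Theorem 2.1 of \cite{DP17} give, respectively,
\begin{gather*}
\Gamma=\sum_M\Bigl(1-\frac{|M|}{2d}\Bigr)U_M,\qquad
\frac1{4\lambda}\E[(W'-W)^4]=3\E[W^2\Gamma]-\E[W^4],\\
\dW(W,Z)\le\sqrt{2/\pi}\,\sqrt{\Var\Gamma}+\frac1{3\lambda}\E|W'-W|^3 .
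\end{gather*}
Set $V=\sum_{M\ne\emptyset}(1-|M|/2d)\E[U_M^2]$. The two identities show that $\Var\Gamma\le V$ and $R=3V-\kappa$. Since $\E[(W'-W)^2]=2\lambda$, the Cauchy--Schwarz inequality yields
\[
\dW(W,Z)\le\sqrt{\frac{2(\kappa+R)}{3\pi}}+\frac{2\sqrt2}3\sqrt R ,
\]
and (i) follows. For (ii), note that $W-W^{(i)}$ is the difference of two variables distributed as $D_iW$. For (iii), use $V\le\sum_{0<|M|<2d}\E[U_M^2]=\kappa+2-\Theta$.
\end{proof}

\section{Proofs for arbitrary $U$-statistics}\label{s:poly}

\subsection{From the cube to product spaces}
We use the following solution of the Aaronson--Ambainis conjecture.

\begin{theorem}[Turturean \cite{Tu26}]\label{t:AA}
There is an absolute constant $c_0>0$ such that every $f:\{-1,1\}^N\to[-1,1]$ of degree at most $d\ge1$ satisfies, under the uniform measure,
\[
\max_i\Inf_i(f)\ge c_0\,\Var(f)^{5/2}/d^6 .
\]
\end{theorem}

The next proposition shows that a function of low order cannot coincide with a bounded function of small influences on too large a set. To prove it we replace the product space by a random finite grid. The grid is large enough to reproduce variances and influences, and small enough to miss any very unlikely event.

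\begin{prop}\label{p:key}
There are absolute constants $c,C>0$ with the following property. Let $F\in L^2$ have order at most $d$, and let $H$ be a function of $X$ with $|H|\le1$. Suppose that $0<v\le\Var H$ and $\sum_i\Inf_i(H)\le I$. Put
\[
\ell=\log\frac{2d(1+I)}v,\qquad\delta=c\,v^{5/2}(d\ell)^{-6}.
\]
If $\rho(H)^2\le\delta$, then $\Prob(F\ne H)\ge\exp(-CI\ell/\delta)$.
\end{prop}

\begin{proof}
The constant $c\le1/10$ is chosen in Step 3. Since $\ell\ge\log2$, we have $\delta\le v\le\min(1,I)$.

\smallskip
\emph{Step 1: blocks.} Run through $[n]$ in order, closing the current block as soon as the sum of the $\Inf_i(H)$ over it exceeds $\delta$. This produces $N\le1+I/\delta\le2I/\delta$ blocks, each with sum at most $2\delta$. Regard the variables in the $l$-th block $B_l$ as one random element $Y_l$. As a function of $Y_1,\dots,Y_N$, the variable $F$ still has order at most $d$. The influence of $Y_l$ on $H$ is $\sum_{J\cap B_l\ne\emptyset}\E[H_J^2]\le2\delta$.

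\smallskip
\emph{Step 2: the grid.} Let $M=2^m$ satisfy $300N^2\delta^{-2}\le M<600N^2\delta^{-2}$. Take independent copies $Y_l^1,\dots,Y_l^M$ of each $Y_l$. For $s\in[M]^N$, let $f(s)$ and $h(s)$ be the values of $F$ and $H$ at $(Y_1^{s_1},\dots,Y_N^{s_N})$. Under the uniform measure on $[M]^N$, the variance and the influences of $h$ are
\[
\widehat v=\Av_{s,s'}\tfrac12\bigl(h(s)-h(s')\bigr)^2,\qquad
\widehat I_l=\Av_{s,s'}\tfrac12\bigl(h(s)-h(s^l)\bigr)^2 .
\]
Here $\Av$ is the average over $s,s'\in[M]^N$, and $s^l$ is $s$ with its $l$-th entry replaced by $s'_l$. We have $\E[\widehat I_l]\le2\delta$. Retaining only the pairs $s,s'$ that differ in every entry gives
\[
\E[\widehat v]\ge(1-1/M)^N\Var H\ge3v/4 .
\]
Each $Y_l^r$ enters at most a fraction $2/M$ of the summands, and these lie in $[0,2]$. Changing $Y_l^r$ therefore changes any of the averages by at most $4/M$. By the Efron--Stein inequality, each average has variance at most $8N/M$. Chebyshev's inequality now shows that the event
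\[
\mathcal G=\bigl\{\widehat v\ge v/2\ \text{ and }\ \widehat I_l\le3\delta\text{ for all }l\bigr\}
\]
fails with probability at most $128N/(Mv^2)+8N^2/(M\delta^2)<1/2$.

\smallskip
\emph{Step 3: the choice of $c$.} We have $M<2400I^2\delta^{-4}$, $\log I\le\ell$ and $\log(1/\delta)\le\log(1/c)+15\ell$. Hence $m\le C_1(1+\log(1/c))\ell$, where $C_1$ is absolute and does not depend on $c$. Fix $c$ so small that
\[
3c<c_0\,2^{-5/2}\bigl[C_1(1+\log(1/c))\bigr]^{-6}.
\]
Then
\begin{equation}\label{e:choice}
3\delta<c_0\,(v/2)^{5/2}(dm)^{-6}.
\end{equation}

\smallskip
\emph{Step 4: conclusion.} Identify $[M]$ with $\{-1,1\}^m$. Almost surely, $f$ is a sum of functions that each depend on at most $d$ entries of $s$. It is thus a polynomial of degree at most $dm$ on $\{-1,1\}^{mN}$.

Suppose that $\mathcal G$ occurs and that $f=h$ on the whole grid. Then this polynomial is bounded by $1$ and has variance at least $v/2$. The influence of each bit is at most that of the entry containing it, hence at most $3\delta$. By \eqref{e:choice}, this contradicts Theorem \ref{t:AA}.

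So, with probability at least $1/2$, there is an $s$ with $f(s)\ne h(s)$. Each grid point has the law of $(Y_1,\dots,Y_N)$. A union bound gives $\Prob(F\ne H)\ge\frac12M^{-N}=2^{-mN-1}$, and $mN+1=O(I\ell/\delta)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:tail}}
Write $\chi_t(x)=\max(-t,\min(x,t))$.

(a) We may assume that $\Prob(|F|>t)\le1/(16\E[F^4])$. Then
\[
\|F-\chi_t(F)\|_2^2\le\E\bigl[F^2\one_{\{|F|>t\}}\bigr]\le\tfrac14 ,
\]
so $H=\chi_t(F)/t$ has variance at least $v=1/(4t^2)$. Its influences are at most $\rho(F)^2/t^2$, and their sum is at most $I=d/t^2$. With these values, the parameters of Proposition \ref{p:key} satisfy
\[
\ell\le4\log(2dt),\qquad1/\delta=O(t^5\Lambda^6),\qquad I\ell/\delta=O(t^3\Lambda^7).
\]
For $C$ large, the hypothesis gives $\rho(H)^2\le\delta$. Apply the proposition to $F/t$ and $H$, which differ exactly when $|F|>t$.

(b) Let $P=\sum_{|J|\le d}F_J$ and $\tau=\|F-P\|_2^2$. If $\tau\ge v/4$, the claim holds for $C$ large. Otherwise put $H=\chi_2(P)/2$. Since $|F|\le1$, we have $\|2H-F\|_2\le\|P-F\|_2\le\sqrt v/2$, and so $\Var H\ge v/16$. Moreover $\Inf_i(H)\le\Inf_i(P)\le\Inf_i(F)$ and $\sum_i\Inf_i(H)\le d$. Apply Proposition \ref{p:key} to $P/2$ and $H$, with $v/16$ in place of $v$ and $I=d$, so that $\ell\le6\log(2d/v)$. We obtain
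\[
\exp\bigl(-Cv^{-5/2}\Lambda^7\bigr)\le\Prob(|P|>2)\le\Prob(|P-F|>1)\le\tau .\qquad\qed
\]

\subsection{Proof of Theorem \ref{t:poly} and Corollary \ref{c:poly}}
By Lemma \ref{l:stein}, we must bound the fourth moments of the $D_jW$, whereas $\rho$ controls only their second moments. Hypercontractivity, where it is available, links the two at a cost exponential in $d$. Instead, we apply Proposition \ref{p:key} to signed sums of the $(D_jW)^2$.

Let $G=d^{-1/2}(D_1W,\dots,D_nW)$, so that $|G|^2=Q$. Let $\widetilde G$ be the nearest point to $G$ in the Euclidean ball of radius $\sqrt K$. For $\theta\in\{-1,1\}^n$ define
\[
F_\theta=\frac1K\sum_{j}\theta_jG_j^2,\qquad H_\theta=\frac1K\sum_j\theta_j\widetilde G_j^2 .
\]
Then $F_\theta\in L^2$ has order at most $2d$, we have $|H_\theta|\le1$, and $F_\theta=H_\theta$ on $\{Q\le K\}$. Projection onto a ball is $1$-Lipschitz, so
\[
|H_\theta-H_\theta^{(i)}|\le\frac1K\,|\widetilde G-\widetilde G^{(i)}|\,|\widetilde G+\widetilde G^{(i)}|\le\frac2{\sqrt K}\,|G-G^{(i)}| .
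\]
Since $\sum_j\Inf_i(G_j)=d^{-1}\sum_{J\ni i}|J|\,\E[W_J^2]=\Inf_i(W)$, it follows that
\[
\Inf_i(H_\theta)\le4\Inf_i(W),\qquad\sum_i\Inf_i(H_\theta)\le4d .
\]

Put $v=\epsilon^2/(dK^2)=d/T^2$. We claim that $\Var H_\theta<v$ for every $\theta$. Suppose not, and consider Proposition \ref{p:key} with order $2d$ and $I=4d$. As $d\le T$, its parameters satisfy
\[
\ell\le\log(20T^3),\qquad1/\delta=O(T^5d^{7/2}\ell^6)=O(T^9),\qquad I\ell/\delta=O(T^5d^{9/2}\ell^7)=O(T^{10}).
\]
If the constant $C$ in the theorem is large, then $4\rho^2\le\delta$, and the proposition gives
\[
\Prob(Q>K)\ge\Prob(F_\theta\ne H_\theta)>\exp(-CT^{10}).
\]
This contradicts the assumption on $\eta:=\E[Q^2\one_{\{Q>K\}}]$, because $\eta\ge\Prob(Q>K)$. The claim is proved.

Averaging the claim over $\theta$ gives $\sum_j\Var(\widetilde G_j^2)\le K^2v=\epsilon^2/d$. Also, $|\widetilde G_j|\le|G_j|$ implies
\[
\sum_j\bigl(\E[\widetilde G_j^2]\bigr)^2\le d^{-2}\sum_j\Inf_j(W)^2\le\rho^2/d .
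\]
Finally, $G=\widetilde G$ on $\{Q\le K\}$, and $\sum_jG_j^4\le Q^2$. By Lemma \ref{l:stein}(ii),
\[
R\le4d\sum_j\E[G_j^4]\le4\epsilon^2+4\rho^2+4d\eta .
\]
For $C\ge2$ the hypotheses give $\rho^2\le\epsilon^2$ and $d\eta\le\epsilon^2$. Hence $R\le12\epsilon^2$, and the theorem follows from Lemma \ref{l:stein}(i).

For the corollary, note that $K\ge\E[Q]=1$, and take $\epsilon=dK(C\rho^2)^{1/9}$. If $\epsilon\le1$, apply the theorem. Otherwise use $\dW(W,Z)\le2$. \qed

\section{Proof for symmetric $U$-statistics}\label{s:sym}

The idea is that exchangeability splits the fourth moment into nonnegative pieces, even when the summands of $W$ overlap heavily. For disjoint summands this is the positivity of contraction norms used in \cite{NP05}.

The \emph{type} of a set $A\subseteq[n]$ is the vector $(|A\cap I_l|)_{l\le s}\in\N_0^s$. Write $\mathbf d=(d_1,\dots,d_s)$ and $|e|=\sum_le_l$. Factorials and binomial coefficients of vectors are products over the coordinates.

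Call a quadruple $(J_1,J_2,J_3,J_4)\in\J^4$ \emph{even} if every index lies in $0$, $2$ or $4$ of its members. For such a quadruple, let $e$ be the type of $J_1\cap J_2\cap J_3\cap J_4$. Let $a$, $b$, $c$ be the types of the sets of indices lying only in $J_1\cap J_2$, only in $J_1\cap J_3$, and only in $J_1\cap J_4$. Then $a+b+c+e=\mathbf d$. Since all four sets have type $\mathbf d$, the indices lying only in $J_3\cap J_4$, only in $J_2\cap J_4$, and only in $J_2\cap J_3$ also have types $a$, $b$, $c$.

Let $z(a,b,c)$ be the sum of $\E[W_{J_1}W_{J_2}W_{J_3}W_{J_4}]$ over the even quadruples with these types. It is a symmetric function of $a,b,c$. Finally, let $p_e$ be the probability that $J\cap J'$ has type $e$, where $J,J'$ are independent and uniform on $\J$. Note that
\begin{equation}\label{e:overlap}
\sum_e|e|\,p_e=\E|J\cap J'|=\sum_l\frac{d_l^2}{n_l}\le d\rho^2 .
\end{equation}

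\begin{lemma}\label{l:pos}
For every kernel, and all types $a,e$ with $m:=\mathbf d-a-e\ge0$,
\[
\sum_{b+c=m}z(a,b,c)\ge0,\qquad z(a,m,0)\ge0,\qquad z(\mathbf d-e,0,0)\ge p_e .
\]
\end{lemma}

\begin{proof}
Let $w,x,y,y'$ be tuples of arguments of types $a,e,m,m$. Integrating against the appropriate product of the $\mu_l$, define
\[
\Phi(x;y,y')=\int g(w,x,y)\,g(w,x,y')\,dw .
\]
By the Cauchy--Schwarz inequality, $\|\Phi\|_2^2\le\E[g^4]$. Let $\pi_c$ exchange, for each $l$, exactly $c_l$ entries of $y$ from the $l$-th sample with $c_l$ such entries of $y'$. Every even quadruple with types $(a,b,c)$ contributes $|\J|^{-2}\langle\Phi,\Phi\circ\pi_c\rangle$. The number of these quadruples is
\[
\frac{1}{a!^2\,b!^2\,c!^2\,e!}\prod_ln_l(n_l-1)\cdots(n_l-2d_l+e_l+1).
\]
Therefore
\[
z(a,b,c)=\gamma_{a,e}\binom mc^2\langle\Phi,\Phi\circ\pi_c\rangle ,
\]
where $\gamma_{a,e}\ge0$ does not depend on how $m$ is split into $b+c$. Taking $c=0$ gives the second claim.

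Let $\mathcal S$ be the orthogonal projection that symmetrizes over all permutations of the entries of $(y,y')$ within each sample. Since $\Phi$ is already symmetric in this sense in $y$ and in $y'$ separately,
\[
\sum_{c\le m}\binom mc^2\langle\Phi,\Phi\circ\pi_c\rangle=\binom{2m}m\langle\Phi,\mathcal S\Phi\rangle\ge0 .
\]
This is the first claim.

The quadruples counted by $z(\mathbf d-e,0,0)$ are the $(J,J,J',J')$ with $J\cap J'$ of type $e$. For each of them,
\[
\E\bigl[g(X_J)^2g(X_{J'})^2\bigr]=\E\Bigl[\E\bigl[g(X_J)^2\,\big|\,X_{J\cap J'}\bigr]^2\Bigr]\ge1 ,
\]
which gives the third claim.
\end{proof}

By symmetry, the second claim shows that $z(0,b,c)\ge0$ for all $b,c$. If $e\ne\mathbf d$, we may keep only the two terms with $b=0$ or $c=0$, and obtain
\begin{equation}\label{e:two}
\sum_{b+c=\mathbf d-e}z(0,b,c)\ge2z(\mathbf d-e,0,0)\ge2p_e .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:sym}]
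(a) For $|M|=2d$, the component $U_M$ is the sum of $W_JW_{J'}$ over ordered pairs of disjoint sets with union $M$. Hence $\Theta=\sum_{b+c=\mathbf d}z(0,b,c)$. By \eqref{e:two} and \eqref{e:overlap}, $\Theta\ge2p_0\ge2-2d\rho^2$. Lemma \ref{l:stein}(iii) gives $R\le2\kappa+6d\rho^2$, and we conclude by Lemma \ref{l:stein}(i).

(b) We first check that only even quadruples contribute to $\E[W^4]$. If an index lies in exactly one set, the expectation vanishes by degeneracy. Suppose that an index from the $l$-th sample lies in exactly three sets. If $d_l=1$, the remaining set has an index that lies in no other set. If $d_l\ge2$, applying $\tau_l$ to that variable preserves the law and reverses the sign of the product. In both cases the expectation is zero.

A quadruple occurs in the expansion of $\sum_i(D_iW)^4$ once for each index common to all four sets. Therefore
\[
\E[W^4]-\frac1d\sum_i\E[(D_iW)^4]=\sum_{e\ne\mathbf d}\Bigl(1-\frac{|e|}d\Bigr)\sum_{a\le\mathbf d-e}\ \sum_{b+c=\mathbf d-e-a}z(a,b,c).
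\]
By Lemma \ref{l:pos}, each innermost sum is nonnegative, and the one with $a=\mathbf d-e$ is at least $p_e$. By \eqref{e:two}, the one with $a=0$ is at least $2p_e$. The right side is thus at least $3\sum_e(1-|e|/d)p_e\ge3-3\rho^2$. In other words,
\[
\frac1d\sum_i\E[(D_iW)^4]\le\kappa+3\rho^2 .
\]
Lemma \ref{l:stein}(ii) gives $R\le4\kappa+12\rho^2$, and Lemma \ref{l:stein}(i) completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t:lim}}\label{s:lim}

\subsection{The upper bound}
Write $W_J=f_J(X_J)$. For $0\le r\le d$, let $\mathcal H_r$ be the orthogonal sum, over all $r$-sets $A$, of the $L^2$ spaces of the laws of $X_A$. Let $T_r:\mathcal H_{d-r}\to\mathcal H_r$ be the operator whose block $T_{AB}$ has kernel $f_{A\cup B}$ if $A\cap B=\emptyset$, and is zero otherwise. Let $\sigma_{AB}$ be the Hilbert--Schmidt norm of this block. Then
\begin{equation}\label{e:trace}
\Tr\bigl[(T_rT_r^*)^2\bigr]=\sum_{A,A',B,B'}\Tr\bigl[T_{AB}T_{A'B}^*T_{A'B'}T_{AB'}^*\bigr].
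\end{equation}
The left side is nonnegative, and it equals $1$ for $r=0$ and $r=d$.

If $A,A',B,B'$ are pairwise disjoint, the summand in \eqref{e:trace} equals
\[
\E\bigl[W_{A\cup B}W_{A'\cup B'}W_{A\cup B'}W_{A'\cup B}\bigr].
\]
Summed over $r$, these terms give exactly $\Theta$. Every other nonzero summand has $A\cap A'\ne\emptyset$ or $B\cap B'\ne\emptyset$, and is at most $\sigma_{AB}\sigma_{A'B}\sigma_{A'B'}\sigma_{AB'}$ in absolute value. The summands with $i\in A\cap A'$ contribute at most
\[
\sum_{A,A'\ni i}\Bigl(\sum_B\sigma_{AB}\sigma_{A'B}\Bigr)^2\le\Bigl(\sum_{A\ni i}\sum_B\sigma_{AB}^2\Bigr)^2=\binom{d-1}{r-1}^2\Inf_i(W)^2 .
\]
Similarly, those with $i\in B\cap B'$ contribute at most $\binom{d-1}r^2\Inf_i(W)^2$. Summing over $r$ and $i$, we get
\[
\Theta\ge2-2\binom{2d-2}{d-1}\sum_i\Inf_i(W)^2\ge2-\tfrac12d\,4^d\rho^2 .
\]
The Wasserstein bound in (a) now follows from parts (iii) and (i) of Lemma \ref{l:stein}.

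\subsection{The exponential lower bound}
Let $\omega=e^{2\pi\mathrm i/3}$. For independent uniform signs $x_1,x_2,x_3$, put
\[
\zeta=\tfrac12(x_1+\omega x_2+\omega^2x_3),\qquad\text{so that}\qquad\zeta^2=\tfrac12(\omega x_1x_2+\omega^2x_1x_3+x_2x_3).
\]
Both $\zeta$ and $\zeta^2$ are homogeneous multilinear polynomials. Moreover, $\zeta=0$ with probability $1/4$, and otherwise $\zeta$ is a uniform sixth root of unity.

Let $d=2k+2$, and let $\xi$ be a product of $k$ independent copies of $\zeta$. Then $\xi$ and $\xi^2$ are homogeneous of degrees $k$ and $2k$. The event $\{\xi\ne0\}$ has probability $p=(3/4)^k$, and on this event $\xi$ is a uniform sixth root of unity. With two further independent signs $u,v$, define
\[
a=u\operatorname{Re}\xi,\qquad b=v\operatorname{Im}\xi .
\]
These are homogeneous of degree $k+1$. The key point is that $ab=\frac12uv\operatorname{Im}(\xi^2)$ is homogeneous of degree $d$, although $a$ and $b$ live on the same rare event. One computes
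\[
\E[a^2]=\E[b^2]=p/2,\qquad\E[(ab)^2]=p/8 .
\]

Take $N=\lceil1/p\rceil$ independent copies $(a_i,b_i)$, set $\epsilon=1/10$, and let
\[
Y=\sum_{i,j=1}^Nm_{ij}a_ib_j,\qquad m_{ii}=1,\qquad m_{ij}=\epsilon\sgn(j-i)\quad(i\ne j).
\]
This is a Rademacher chaos of order $d$. Its summands are orthogonal because of the signs $u_i,v_j$, so $\E[Y^2]\to\frac18+\frac{\epsilon^2}4$ as $k\to\infty$. The summands involving a given copy have total variance $O(p)$, and hence $\rho(Y)^2=O(p)$. Also $|Y|\le S^2$, where $S=\#\{i:\xi_i\ne0\}$ is binomial with mean at most $2$. Thus $\E[Y^4]$ is bounded.

Now expand $Y^2$. A product $a_ia_{i'}b_jb_{j'}$ with $i=i'$ or $j=j'$ contains the square of a sign, so its degree is less than $2d$. Every other such product is homogeneous of degree $2d$. The component of $Y^2$ of degree $2d$ is therefore the orthogonal sum
\[
\sum_{|I|=|J|=2}2\per(m_{I\times J})\prod_{i\in I}a_i\prod_{j\in J}b_j ,
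\]
where $\per$ denotes the permanent. The pairs $(I,J)$ fall into three classes:
\[
\begin{array}{c|c|c|c}
|I\cap J|&\text{number of pairs}&|\per(m_{I\times J})|&\text{second moment of the product}\\ \hline
2&\le N^2/2&1-\epsilon^2&(p/8)^2\\
1&\le N^3&\le\epsilon+\epsilon^2&(p/8)(p/2)^2\\
0&\le N^4/4&\le2\epsilon^2&(p/2)^4
\end{array}
\]
Since $Np\to1$, the second moment $\Theta_Y$ of this component satisfies
\begin{align*}
\limsup_{k\to\infty}\bigl(\Theta_Y-2\E[Y^2]^2\bigr)
&\le\frac{(1-\epsilon^2)^2}{32}+\frac{(\epsilon+\epsilon^2)^2}8+\frac{\epsilon^4}4-2\Bigl(\frac18+\frac{\epsilon^2}4\Bigr)^2\\
&=-\frac{\epsilon^2}{16}+\frac{\epsilon^3}4+\frac{9\epsilon^4}{32}<0 .
\end{align*}
Hence $W=Y/\|Y\|_2$ has the properties stated in (b).

\subsection{A counterexample with vanishing influences}
We use the function of Ambainis \cite{Am06},
\[
\varphi(x_1,x_2,x_3,x_4)=\tfrac12\bigl(x_2(x_1+x_3)+x_4(x_3-x_1)\bigr).
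\]
It takes the values $\pm1$, is homogeneous of degree $2$, and has all influences equal to $1/2$. Its $k$-fold composition $\varphi_k$, on $4^k$ variables, is thus a $\pm1$-valued Rademacher chaos of order $2^k$ with all influences equal to $2^{-k}$. Since $D_i\varphi_k\in\{0,\varphi_k\}$, we have
\[
\sum_i(D_i\varphi_k)^2=\varphi_k\sum_iD_i\varphi_k=2^k .
\]

Let $d=2^k$ with $k\ge2$. On disjoint sets of variables, take a copy $f_0$ of $\varphi_k$ and copies $f_1,\dots,f_4$ of $\varphi_{k-1}$. Put
\[
W=\alpha f_0+\tfrac12\beta(f_1+f_2)(f_3+f_4),\qquad\alpha,\beta>0,\quad\alpha^2+\beta^2=1,\quad\beta^4=2\alpha^4 .
\]
This is a normalized Rademacher chaos of order $d$. The $f_j$ are independent uniform signs, so the law of $W$ is finitely supported and does not depend on $k$. The two independent summands have fourth cumulants $-2\alpha^4$ and $\beta^4$, whence $\kappa=0$. Every influence equals $\alpha^2/d$ or $\beta^2/d$. Finally,
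\[
Q=\alpha^2+\tfrac14\beta^2\bigl((f_1+f_2)^2+(f_3+f_4)^2\bigr)\le2 .
\]
This proves (c). \qed

\end{document}
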